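\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\qed}{\hfill$\square$}
\def\pr{\textsf{P}}
\def\ep{\textsf{E}}

\begin{document}

\title{Admissibility and Exact Optimality of Holm's Procedure under Arbitrary Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holm's step-down procedure is the standard way to control the family-wise error rate (FWER) when nothing is known about the dependence between tests. It has been conjectured that the procedure cannot be uniformly improved. We prove the conjecture and two stronger results. First, Holm's procedure is admissible in terms of power. Any other procedure that controls the FWER under arbitrary dependence has strictly less power at some alternative with independent data and a single signal. The competitor may be randomized or non-monotone, and it may use auxiliary screening statistics or the raw data. Second, for levels up to $1/6$, Holm's procedure solves a Neyman--Pearson problem exactly. Against a single normal signal of unknown position and of any fixed size above an explicit bound, it is the unique most powerful p-value procedure, and it is the unique maximin procedure. The proof constructs a least favorable null distribution for every intersection hypothesis. With three or more signals, Holm's procedure fails to be most powerful for all large signal sizes.
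\end{abstract}

\section{Introduction}

Confirmatory studies usually test several null hypotheses $H_{1},\ldots,H_{m}$ while keeping the probability of any false rejection, the family-wise error rate (FWER), below a level $\alpha$. Let $p_{(1)}\leq\cdots\leq p_{(m)}$ be the ordered p-values. The procedure of Holm (1979) rejects the hypotheses belonging to $p_{(1)},\ldots,p_{(\hat r)}$, where
\[
\hat r=\max\Big\{0\leq r\leq m:~p_{(i)}\leq \frac{\alpha}{m-i+1}\mbox{ for all }i\leq r\Big\}.
\]
It controls the FWER whatever the joint law of the p-values may be, and it uniformly improves the Bonferroni method. {\em Can Holm's procedure itself be improved without an assumption on the dependence?} Hemerik (2026, Section 3.6) records the conjecture that it cannot, and notes that no proof is known.

Several results point in this direction. Lehmann and Romano (2005) show that none of the critical values can be increased. Gordon and Salzman (2008) prove that Holm's procedure is optimal among monotone step-down procedures, and Gordon (2011) that it is not dominated by any monotone procedure. Goeman, Hemerik and Solari (2021) show that admissible procedures must be closed testing procedures, and Vovk, Wang and Wang (2022) prove that the Bonferroni combination of p-values is admissible. These works compare rejection sets or combined p-values. They leave room for a method that misses some of Holm's rejections, makes others instead, and has more power at every alternative. Methods that screen or weight hypotheses with auxiliary statistics, as in Bourgon, Gentleman and Huber (2010), do trade rejections in this way.

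Power has been studied when the joint law of the test statistics is known. Lehmann, Romano and Shaffer (2005) prove maximin properties of stepwise procedures among monotone rules. Rosset, Heller, Painsky and Aharoni (2022) drop the restriction to stepwise rules and obtain optimal procedures by linear programming. Under arbitrary dependence, every set of true hypotheses imposes one constraint for each coupling of their p-values, so the optimization problem is of a different kind.

In this paper, we prove the conjecture without any restriction on the competing procedure. Its literal form has a short proof (Theorem \ref{th1}). The main results concern power. Theorem \ref{th2} shows that a valid procedure which is as powerful as Holm's at all independent alternatives with one signal must coincide with it, even if it sees more than the p-values. Theorem \ref{th3} shows that one sufficiently strong alternative, averaged over the position of the signal, already determines the procedure. Thus all $m$ steps of Holm's procedure arise as the unique solution of a single optimization problem. Theorem \ref{th4} shows that this exact optimality does not extend to three or more signals.

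Section 2 describes the models and Section 3 states the results. Section 4 checks the conditions for normal and two-sample $t$ tests, Section 5 discusses their scope, and Section 6 contains the proofs. We write $[m]=\{1,\ldots,m\}$, $1\{\cdot\}$ for an indicator and $\Phi$ for the standard normal distribution function. We assume $m\geq2$ and $0<\alpha<1$. A p-value $p$ is {\em valid} if $\pr(p\leq t)\leq t$ for all $t\in[0,1]$.

\section{Holm's procedure and its competitors}

We include the weighted form of the procedure. Fix $w_{1},\ldots,w_{m}>0$. For a nonempty $I\subset[m]$ and $i\in I$, put
\[
w(I)=\sum_{s\in I}w_{s}\quad\mbox{and}\quad u_{i}(I)=\alpha w_{i}/w(I).
\]
Start from $I=[m]$. As long as some $i\in I$ has $p_{i}\leq u_{i}(I)$, reject $H_{i}$ and remove $i$ from $I$. The thresholds grow when $I$ shrinks, so a set $J$ with $p_{i}>u_{i}(J)$ for all $i\in J$ never loses an element. Hence the final set $\mathcal{I}(p)$ is the largest such $J$, whatever the order of removal. Let
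\[
h_{j}(p)=1\{j\notin\mathcal{I}(p)\}
\]
be the indicator that $H_{j}$ is rejected. Equal weights give the procedure of Section 1.

A general procedure $\varphi$ returns a possibly randomized set $\mathcal{R}\subset[m]$ of rejections. It enters our results only through the measurable functions
\[
\varphi_{j}=\pr(j\in\mathcal{R}\mid\mbox{data})\quad\mbox{and}\quad
\varphi_{I}=\pr(\mathcal{R}\cap I\neq\emptyset\mid\mbox{data}).
\]
Note that $\varphi_{j}\leq\varphi_{I}$ for $j\in I$. If $I$ is the set of true hypotheses, the FWER is $\ep\varphi_{I}$. We consider two models.

{\em Model I, p-values only.} The data are $p\in[0,1]^{m}$. A procedure is {\em valid} if $\ep\varphi_{I}\leq\alpha$ for every nonempty $I$ and every law of $p$ under which each $p_{i}$, $i\in I$, is valid. This is the setting of the conjecture.

{\em Model II, specified marginal families.} The data are $Y=(Y_{1},\ldots,Y_{m})$, where $Y_{i}$ is everything observed about the $i$-th hypothesis. Its law belongs to a null family $\mathcal{N}_{i}$ or to an alternative family $\mathcal{A}_{i}$, and $p_{i}=p_{i}(Y_{i})$ is valid under $\mathcal{N}_{i}$. A procedure may be any function of $Y$. It is {\em valid} if its FWER is at most $\alpha$ under every joint law that has such marginals and is absolutely continuous with respect to their product.

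Holm's procedure is valid in both models. Model II gives a competitor more information and asks it to control the FWER under fewer laws.

\section{Theoretical results}

\subsection{Admissibility}

We begin with the conjecture as it is usually stated.

\begin{theorem}\label{th1}
Let $\varphi$ be valid in Model I. If $\varphi_{j}(p)\geq h_{j}(p)$ for all $j$ and $p$, then $\varphi_{j}(p)=h_{j}(p)$ for all $j$ and $p$.
\end{theorem}

The proof makes the Bonferroni events disjoint, as in Lehmann and Romano (2005), and then puts a small mass on a supposed extra rejection. It does not use monotonicity.

To compare power functions in Model II, we need two conditions.\vspace{2mm}

\noindent{\bf (C1).} For each $i$, the laws in $\mathcal{N}_{i}\cup\mathcal{A}_{i}$ are mutually absolutely continuous, and $p_{i}$ is uniform on $(0,1)$ under some $P_{i}\in\mathcal{N}_{i}$.\vspace{2mm}

\noindent{\bf (C2).} For each $i$, each $u\in(0,\alpha]$ and each set $B\subset\{p_{i}<u\}$ with $P_{i}(B)>0$,
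\[
\sup_{Q\in\mathcal{A}_{i}}\frac{Q(B)}{Q(p_{i}\geq u)}=\infty .
\]

(C1) says that no observation rules out a parameter value. (C2) is the separation property behind the admissibility proofs of Birnbaum (1955) and Stein (1956) for a single test. Both conditions concern one hypothesis at a time, and Section 4 verifies them for $z$ and $t$ tests.

Fix laws $P_{i}$ as in (C1) and let $P=\bigotimes_{i}P_{i}$. For $Q\in\mathcal{A}_{j}$, let $\ep_{j,Q}$ denote expectation when the $Y_{i}$ are independent, $Y_{j}\sim Q$, and $Y_{i}\sim P_{i}$ for $i\neq j$. Thus $\ep_{j,Q}\varphi_{j}$ is the power against a single signal at position $j$.

\begin{theorem}\label{th2}
Assume (C1) and (C2), and let $\varphi$ be valid in Model II. Then either $\varphi_{j}=h_{j}$ $P$-almost everywhere for every $j$, or there are $j$ and $Q\in\mathcal{A}_{j}$ such that
\[
\ep_{j,Q}\varphi_{j}<\ep_{j,Q}h_{j}.
\]
\end{theorem}

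With one false hypothesis, the probability of at least one true rejection, the probability of rejecting all false hypotheses and the expected number of true rejections coincide. Theorem \ref{th2} therefore gives admissibility for each of these notions of power. It also implies that no valid procedure can add rejections to Holm's on a set of positive probability without giving up others.

\subsection{Exact optimality}

In Theorem \ref{th2}, the alternative depends on the competitor. We next show that one alternative serves for all competitors. From now on we work in Model I with equal weights. Suppose that the p-values are independent, that one of them, at a uniformly chosen position, has density $\ell$, and that the others are uniform. The power of $\varphi$ is
\[
\Pi_{\ell}(\varphi)=\frac{1}{m}\sum_{j=1}^{m}\int_{(0,1)^{m}}\varphi_{j}(p)\,\ell(p_{j})\,dp .
\]
We require that $\ell$ falls steeply across the critical values.\vspace{2mm}

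\noindent{\bf (C3).} $\ell$ is positive on $(0,1)$. The function $t^{m+4}\ell(t)$ is nonincreasing on $[\alpha/(2m),\alpha]$, and it is at most $\alpha^{m+4}\ell(\alpha)$ on $[\alpha,1)$.

\begin{theorem}\label{th3}
Let $\alpha\leq1/6$ and assume (C3). Every procedure $\varphi$ that is valid in Model I satisfies
\[
\Pi_{\ell}(\varphi)\leq\Pi_{\ell}(h).
\]
Equality holds only if $\varphi_{j}=h_{j}$ almost everywhere for every $j$.
\end{theorem}

No limit is taken in Theorem \ref{th3}. It determines the later steps of the procedure as well as the first, although they are reached only with small probability under this alternative.

Consider one-sided normal tests, $p_{i}=1-\Phi(X_{i})$, and let $\ep_{\theta}$ refer to independent $X_{i}\sim N(\theta_{i},1)$. Define
\begin{equation}\label{theta}
\theta^{*}=(m+4)(z_{0}+1/z_{0}),\quad\mbox{where}\quad z_{0}=\Phi^{-1}\Big(1-\frac{\alpha}{2m}\Big).
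\end{equation}

\begin{corollary}\label{co1}
Let $\alpha\leq1/6$ and $\tau\geq\theta^{*}$. Among the procedures valid in Model I, Holm's procedure is, up to null sets, the unique maximizer of each of
\[
\frac{1}{m}\sum_{j=1}^{m}\ep_{\tau e_{j}}\varphi_{j}
\qquad\mbox{and}\qquad
\min_{j}\ \inf_{\theta\geq0,\ \theta_{j}\geq\tau}\ep_{\theta}\varphi_{j},
\]
where $e_{j}$ is the $j$-th unit vector.
\end{corollary}

Some lower bound on the signal is necessary. The procedure that rejects everything with probability $\alpha$ is valid, and it has more power than Holm's when $\tau$ is close to zero. For a single signal of any size, however, little can be gained.

\begin{proposition}\label{pr1}
If $\ell$ is a nonincreasing density and $\varphi$ is valid in Model I, then $\Pi_{\ell}(\varphi)\leq\Pi_{\ell}(h)+\alpha$.
\end{proposition}

The restriction on the number of signals cannot be dropped either.

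\begin{theorem}\label{th4}
Let $3\leq s\leq m$. There is a nonrandomized procedure, symmetric in the hypotheses and valid in Model I, with the following property for all sufficiently large $\tau$. If $s$ of the $\theta_{i}$ equal $\tau$ and the others are zero, then its expected number of true rejections is strictly larger than that of Holm's procedure.
\end{theorem}

Theorems \ref{th3} and \ref{th4} together show that, for $m\geq3$ and $\alpha\leq1/6$, no symmetric procedure is uniformly most powerful, even among alternatives whose signals are all as large as we please.

\section{Examples}

{\em Normal tests with a screening statistic.} Let $Y_{i}=(T_{i},S_{i})$, where $T_{i}\sim N(\theta_{i},1)$ and $S_{i}\sim N(\eta_{i},1)$ are independent. We test $\theta_{i}=0$ with $p_{i}=2-2\Phi(|T_{i}|)$. (C1) holds, with any fixed value of $\eta_{i}$ in $P_{i}$.

For (C2), write $\{p_{i}<u\}=\{|T_{i}|>c\}$. Changing the sign of $T_{i}$ if necessary, $B$ has a subset $B'\subset\{T_{i}>c+\epsilon\}$ of positive probability for some $\epsilon>0$. Keep $\eta_{i}$ fixed and let $Q$ have $\theta_{i}=\tau>0$. The likelihood ratio is $\exp(\tau T_{i}-\tau^{2}/2)$, so
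\[
Q(B)/Q(|T_{i}|\leq c)\geq P_{i}(B')e^{\tau\epsilon}\rightarrow\infty\quad\mbox{as }\tau\rightarrow\infty .
\]
One-sided tests are treated in the same way, and $S_{i}$ may be omitted. Thus a valid procedure that makes use of the $S_{i}$ must lose power at a signal whose screening statistic has the same law as under $P_{i}$.\vspace{2mm}

{\em Two-sample $t$ tests with the raw data.} Let $Y_{i}\in\mathbb{R}^{n}$ consist of two independent normal samples of sizes $n_{1}$ and $n_{2}$, where $n=n_{1}+n_{2}\geq3$. The two means and the common variance $\sigma^{2}$ are unknown and may depend on $i$. Let $p_{i}$ be the two-sided p-value of the pooled $t$ test. (C1) is clear.

For (C2), let $V$ be the residual sum of squares and use the uncorrelated coordinates
\[
D=\sqrt{n_{1}n_{2}/n}\,(\bar{X}_{1}-\bar{X}_{2}),\qquad S=(n_{1}\bar{X}_{1}+n_{2}\bar{X}_{2})/\sqrt{n}.
\]
Up to studentization, these are the test and screening statistics of Liu (2014). If the mean vector $\mu$ has coordinates $(\delta,\eta)$, then
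\[
|y-\mu|^{2}=(D-\delta)^{2}+(S-\eta)^{2}+V .
\]
Moreover, $\{p_{i}\geq u\}=\{V\geq aD^{2}\}$ for some $a>0$. Choose $y^{*}\in B$ such that every neighborhood of $y^{*}$ meets $B$ in positive measure. Its coordinates satisfy $V_{*}<aD_{*}^{2}$. Take $\eta=S_{*}$ and $\delta=(1+a)D_{*}\neq0$. On $\{p_{i}\geq u\}$,
\[
|y-\mu|^{2}\geq (D-\delta)^{2}+aD^{2}\geq a(1+a)D_{*}^{2}=:r_{2},
\]
whereas $|y^{*}-\mu|^{2}=a^{2}D_{*}^{2}+V_{*}<r_{1}$ for some $r_{1}<r_{2}$. As $\sigma\rightarrow0$, we obtain, for a constant $C>0$,
\[
Q(B)\geq Ce^{-r_{1}/(2\sigma^{2})}\quad\mbox{and}\quad
Q(p_{i}\geq u)\leq\pr(\chi^{2}_{n}\geq r_{2}/\sigma^{2})=e^{-(r_{2}+o(1))/(2\sigma^{2})}.
\]
This proves (C2). Hence neither screening on the pooled means nor borrowing variance information across hypotheses can uniformly improve Holm's procedure in Model II.\vspace{2mm}

{\em Condition (C3) for normal tests.} For a one-sided test with mean $\tau$, we have $\ell(t)=\exp(\tau z-\tau^{2}/2)$, where $t=1-\Phi(z)$. The Mills ratio is decreasing and exceeds $z/(1+z^{2})$. So, for $t\geq\alpha/(2m)$,
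\[
-\frac{d\log\ell}{d\log t}=\tau\,\frac{1-\Phi(z)}{\Phi'(z)}\geq\frac{\tau z_{0}}{1+z_{0}^{2}},
\]
and (C3) holds when $\tau\geq\theta^{*}$.

For a two-sided test, $\ell(t)=e^{-\tau^{2}/2}\cosh(\tau z)$ with $t=2-2\Phi(z)$. Let $z_{1}<z_{2}$ correspond to $t=\alpha$ and $t=\alpha/(2m)$, and put
\[
F(z)=\log\cosh(\tau z)+(m+4)\log(2-2\Phi(z)).
\]
For large $\tau$, $F'>0$ on $[z_{1}/2,z_{2}]$. Also, for large $\tau$ and $0\leq z\leq z_{1}/2$,
\[
F(z)\leq\tau z_{1}/2\leq\tau z_{1}-\log2+(m+4)\log\alpha\leq F(z_{1}).
\]
Thus (C3) holds for all sufficiently large $\tau$.

\section{Discussion}

Our results are about validity under arbitrary dependence, and they can fail in smaller models. If two-sided $z$ statistics are known to be jointly normal, the inequality of \v{S}id\'{a}k (1967) permits larger critical values, and Holm's procedure is inadmissible. Likewise, in the $t$ test example, Model II allows any dependence between the samples of different hypotheses. Theorem \ref{th2} does not cover the smaller model in which the subjects are independent random vectors.

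The bound $\theta^{*}$ is large. It is about $16$ for $m=2$ and $\alpha=0.05$, and it grows like $m\sqrt{2\log m}$. The role of Theorem \ref{th3} is to identify Holm's procedure as the exact solution of a testing problem. For moderate signals, our optimality guarantee is only that of Proposition \ref{pr1}. We have not determined the smallest signal size at which exact optimality holds.

The case of exactly two signals is covered by neither Theorem \ref{th3} nor Theorem \ref{th4}. It would also be useful to know whether Theorem \ref{th2} extends to Bonferroni-based procedures that pass on the level along a general graph.

\section{Proof of main results}

\subsection{Proof of Theorem \ref{th1}}

Suppose that $\varphi_{j}(p^{*})>0=h_{j}(p^{*})$. Let $I=\mathcal{I}(p^{*})$ and $u_{i}=u_{i}(I)$. Then $j\in I$, $p^{*}_{i}>u_{i}$ for all $i\in I$, and $\sum_{i\in I}u_{i}=\alpha$. For $i\in I$, let $p^{(i)}$ have $i$-th coordinate $u_{i}$, all other coordinates in $I$ equal to one, and all coordinates outside $I$ equal to zero. Holm's procedure rejects $H_{i}$ at $p^{(i)}$, so $\varphi_{I}(p^{(i)})=1$.

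Put $\epsilon=\min\{1-\alpha,\ \min_{i\in I}(p^{*}_{i}-u_{i})\}>0$. Give mass $u_{i}$ to each $p^{(i)}$, mass $\epsilon$ to $p^{*}$, and the remaining mass to $(1,\ldots,1)$. For $i\in I$ and $t<1$,
\[
\pr(p_{i}\leq t)=u_{i}1\{t\geq u_{i}\}+\epsilon1\{t\geq p_{i}^{*}\}\leq t .
\]
But $\ep\varphi_{I}\geq\alpha+\epsilon\varphi_{j}(p^{*})>\alpha$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th2}}

Assume that $\ep_{j,Q}\varphi_{j}\geq\ep_{j,Q}h_{j}$ for all $j$ and all $Q\in\mathcal{A}_{j}$. By (C1), all product laws below are equivalent to $P$. For nonempty $J$, let $\Omega_{J}=\{y:\mathcal{I}(p(y))=J\}$, and define
\[
\mathcal{G}=\Big\{J\neq\emptyset:~\int_{\Omega_{J}}\varphi_{J}\,dP>0\Big\}.
\]
If $\mathcal{G}$ is empty, then $\varphi_{j}\leq h_{j}$ almost everywhere, and the assumption forces equality. So suppose that $\mathcal{G}$ is nonempty. Choose $I\in\mathcal{G}$ with the largest $w(I)$, and write $u_{i}=u_{i}(I)$.

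We first show that, for every $j\in I$,
\begin{equation}\label{keep}
\varphi_{j}=1\quad\mbox{almost everywhere on}\quad D_{j}=\{h_{j}=1,\ p_{j}<u_{j}\}.
\end{equation}
Up to a null set, $\{\varphi_{j}>h_{j}\}$ lies in the union of the sets $\Omega_{J}$ with $J\in\mathcal{G}$ and $j\in J$. On such a set, $p_{j}>u_{j}(J)\geq u_{j}$, by the choice of $I$. Let $f(y_{j})$ be the integral of $(1-\varphi_{j})1_{D_{j}}$ over the other coordinates with respect to $\bigotimes_{i\neq j}P_{i}$. For every $Q\in\mathcal{A}_{j}$,
\[
0\leq\ep_{j,Q}(\varphi_{j}-h_{j})\leq Q(p_{j}\geq u_{j})-\int f\,dQ .
\]
If (\ref{keep}) fails, then $B=\{f>\epsilon\}\subset\{p_{j}<u_{j}\}$ has positive probability for some $\epsilon>0$. The display gives $Q(B)/Q(p_{j}\geq u_{j})\leq1/\epsilon$ for all $Q$, contrary to (C2). This proves (\ref{keep}).

We now construct a law under which $I$ is the set of true hypotheses and the FWER exceeds $\alpha$. For $i\in I$, put $Q_{i}=P_{i}$. For $i\notin I$, put $C_{i}=\{p_{i}<u_{i}([m])\}$. Applying (C2) with $B=C_{i}$, we can choose $Q_{i}\in\mathcal{A}_{i}$ with $Q_{i}(C_{i})\geq(1+\alpha)/2$. Let $P^{*}=\bigotimes_{i}Q_{i}$. For $j\in I$, let $\pi_{j}$ be $P^{*}$ conditioned on
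\[
p_{j}<u_{j},\qquad p_{i}>u_{i}\ \ (i\in I\setminus\{j\}),\qquad Y_{i}\in C_{i}\ \ (i\notin I).
\]
Under $\pi_{j}$, Holm's procedure can reject all hypotheses outside $I$ first, and then $H_{j}$. Hence $\pi_{j}(D_{j})=1$, and $\int\varphi_{I}\,d\pi_{j}=1$ by (\ref{keep}). Consider the measure
\[
\nu=\sum_{j\in I}u_{j}\pi_{j}+\frac{1-\alpha}{2}\,P^{*}|_{\Omega_{I}} .
\]
Its total mass $|\nu|$ is less than one. Let $\nu_{i}$ be its $i$-th marginal. For $i\in I$, the density $d\nu_{i}/dQ_{i}$ equals one on $\{p_{i}<u_{i}\}$, because $p_{i}>u_{i}$ on $\Omega_{I}$. On $\{p_{i}>u_{i}\}$, it is at most
\[
\frac{\alpha-u_{i}}{1-u_{i}}+\frac{1-\alpha}{2}\leq\alpha+\frac{1-\alpha}{2}<1 .
\]
For $i\notin I$, it is at most $2\alpha/(1+\alpha)+(1-\alpha)/2<1$. Therefore each $Q_{i}-\nu_{i}$ is a nonnegative measure of mass $1-|\nu|$, and
\[
\widetilde{P}=\nu+(1-|\nu|)\bigotimes_{i=1}^{m}\frac{Q_{i}-\nu_{i}}{1-|\nu|}
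\]
is a law with marginals $Q_{1},\ldots,Q_{m}$. It is absolutely continuous with respect to $P^{*}$. Since $I\in\mathcal{G}$, its FWER is
\[
\int\varphi_{I}\,d\widetilde{P}\geq\alpha+\frac{1-\alpha}{2}\int_{\Omega_{I}}\varphi_{I}\,dP^{*}>\alpha .
\]
This contradicts the validity of $\varphi$. \qed

\subsection{Proofs of Theorem \ref{th3} and Corollary \ref{co1}}

Both Theorem \ref{th3} and Proposition \ref{pr1} use the following observation. Let $\nu$ be a measure on $(0,1)^{m}$, let $\lambda>0$, and suppose that $\nu(p_{s}\leq t)\leq\lambda t$ for all $s\in I$ and $t\in[0,1]$. Then every valid procedure satisfies
\begin{equation}\label{dual}
\int\varphi_{I}\,d\nu\leq\alpha\lambda .
\end{equation}
Indeed, $\nu/\lambda$ has mass at most one. Adding the missing mass at $(1,\ldots,1)$ gives a law under which each $p_{s}$, $s\in I$, is valid.

We will build one such measure for each $I$, in such a way that the inequalities (\ref{dual}) add up to the theorem. Put
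\[
\Delta_{\ell}=\sum_{j=1}^{m}\int(\varphi_{j}-h_{j})\,\ell(p_{j})\,dp,\qquad \kappa=m+4,\qquad t_{0}=\frac{\alpha}{2m}.
\]
We must show that $\Delta_{\ell}\leq0$, with equality only if $\varphi_{j}=h_{j}$ almost everywhere for all $j$. As $h_{j}=0$ when $p_{j}>\alpha$, replacing $\ell(t)$ by $\ell(\alpha)(\alpha/t)^{\kappa}$ for $t>\alpha$ cannot decrease $\Delta_{\ell}$. The normalization of $\ell$ plays no role below. We may therefore assume that
\begin{equation}\label{steep}
t^{\kappa}\ell(t)\ \mbox{ is nonincreasing on }[t_{0},1).
\end{equation}

{\em Step 1. Critical sets.} We ignore the finitely many hyperplanes on which $ap_{i}=bp_{s}$ for some $i\neq s$ and $a,b\in[m]$. For each $i$, let $I_{i}=\{s:p_{s}\geq p_{i}\}$. For each $j$, let $i(j)$ maximize $|I_{i}|\,p_{i}$ among the indices $i$ with $p_{i}\leq p_{j}$. This maximum is Holm's adjusted p-value, so
\begin{equation}\label{adj}
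h_{j}=1\{p_{i(j)}\leq\alpha/|I_{i(j)}|\}.
\end{equation}
The sets $I_{i}$ and the indices $i(j)$ do not change when $p$ is multiplied by a positive number. For $i\in I$, define
\[
G_{I,i}(p)=\sum_{j\in I}\ell(p_{j})\,1\{i(j)=i,\ I_{i}=I\}.
\]

Fix $I$, and write $k=|I|$ and $u=\alpha/k$. Let $g(t)$ be the integral of $G_{I,i}$ over all coordinates except $p_{i}=t$. For $s\in I\setminus\{i\}$, let $f(t,x)$ be its integral over all coordinates except $p_{i}=t$ and $p_{s}=x$. By symmetry, $g$ and $f$ do not depend on $i$ or $s$. Also, $f(t,x)=0$ for $x<t$. Set $\lambda=g(u)$.

\begin{lemma}\label{le1}
We have $0<\lambda<\infty$, and $t^{5}g(t)$ is nonincreasing on $[t_{0},1)$. If $k\geq2$, then, for every $x$,
\[
f(t,x)\leq\tfrac{7}{3}\,g(t)\quad(t_{0}\leq t\leq u),\qquad
f(t,x)\leq\tfrac{7}{3}\,\lambda\,(u/t)^{5}\quad(u\leq t<1).
\]
\end{lemma}

\noindent{\em Proof.} Let $t_{0}\leq t<t'<1$. The map $p\mapsto(t/t')p$ sends the slice $\{p_{i}=t'\}$ of the cube into the slice $\{p_{i}=t\}$, with Jacobian $(t/t')^{m-1}$. It preserves the indicators in $G_{I,i}$. Every term of $G_{I,i}$ has $p_{j}\geq p_{i}$, so by (\ref{steep}) the map multiplies that term by at least $(t'/t)^{\kappa}$. Hence
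\[
g(t)\geq(t'/t)^{\kappa-m+1}g(t')=(t'/t)^{5}g(t').
\]

If $i(j)=i$ for some $j$, then $i(i)=i$. Thus, with $E=\{i(i)=i,\ I_{i}=I\}$,
\begin{equation}\label{sand}
\ell(p_{i})1_{E}\leq G_{I,i}\leq1_{E}\sum_{j\in I}\ell(p_{j}).
\end{equation}
On the slice $p_{i}=t$, the event $E$ requires the other coordinates in $I$ to lie in $(t,1)$, and the $r$-th largest coordinate outside $I$ to be less than $kt/(k+r)$ for every $r$. The second requirement defines a set of volume $vt^{m-k}$, where $v>0$ does not depend on $t$. It follows that $\lambda$ is finite and that
\begin{equation}\label{own}
g(t)\geq vt^{m-k}(1-t)^{k-1}\ell(t)>0 .
\end{equation}

Now let $k\geq2$ and $t_{0}\leq t<x$. By (\ref{steep}), we have $\ell(x)\leq\ell(t)$ and $\int_{t}^{1}\ell\leq t\ell(t)/(\kappa-1)$. Since $k-2\leq\kappa-1$, (\ref{sand}) gives
\[
f(t,x)\leq vt^{m-k}\Big\{2\ell(t)(1-t)^{k-2}+(k-2)(1-t)^{k-3}\int_{t}^{1}\ell\Big\}\leq vt^{m-k}\ell(t)\,\omega(t),
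\]
where $\omega(t)=2$ if $k=2$, and $\omega(t)=(2-t)(1-t)^{k-3}$ if $k\geq3$. For $t\leq u\leq1/12$,
\[
\frac{\omega(t)}{(1-t)^{k-1}}\leq\frac{2-t}{(1-t)^{2}}\leq\frac{276}{121}<\frac{7}{3}.
\]
Together with (\ref{own}), this proves the first bound on $f$. For $t\geq u$, we have $\omega(t)\leq\omega(u)$, and (\ref{steep}) gives $t^{m-k}\ell(t)\leq u^{m-k}\ell(u)(u/t)^{5}$. The second bound follows from (\ref{own}) at $u$. \qed\vspace{2mm}

{\em Step 2. The least favorable measure for $I$.} For $i\in I$, let $A_{i}$ be the measure with density $G_{I,i}1\{p_{i}>u\}$. We also need a measure $B_{i}$ on the side $p_{i}<u$. For $t=u(1-y)$ with $0<y\leq1/2$, let $\tilde g(t)$ be the integral of $G_{I,i}$ over the part of the slice $p_{i}=t$ on which
\begin{equation}\label{gap}
p_{s}>2u-t\quad\mbox{for all }s\in I\setminus\{i\}.
\end{equation}
Note that $t\geq t_{0}$. By Lemma \ref{le1} and $(k-1)u\leq\alpha\leq1/6$,
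\[
\tilde g(t)\geq g(t)\Big\{1-\tfrac{7}{3}(k-1)\,2uy\Big\}\geq g(t)\Big(1-\tfrac{7}{9}y\Big).
\]
Since $g(t)\geq\lambda(1-y)^{-5}$, it follows that
\begin{equation}\label{cap}
\tilde g(t)\geq\tfrac{11}{18}\,g(t)\quad\mbox{and}\quad
\tilde g(t)\geq\lambda(1-y)^{-4}>b(t):=\lambda(1+4y).
\end{equation}
Define $r_{I,i}(p)=b(p_{i})/\tilde g(p_{i})$ if $u/2\leq p_{i}<u$ and (\ref{gap}) holds with $t=p_{i}$. Otherwise set $r_{I,i}(p)=0$. Then $0\leq r_{I,i}<1$. Let $B_{i}$ have density $r_{I,i}G_{I,i}$. Its $i$-th marginal has density $b$ on $[u/2,u)$, so its total mass is
\begin{equation}\label{mass}
|B_{i}|=\lambda u\int_{0}^{1/2}(1+4y)\,dy=\lambda u .
\end{equation}

\begin{lemma}\label{le2}
The measure $\nu=\sum_{i\in I}(A_{i}+B_{i})$ satisfies $\nu(p_{s}\leq t)\leq\lambda t$ for all $s\in I$ and $t\in[0,1]$.
\end{lemma}

\noindent{\em Proof.} Only $B_{s}$ charges $\{p_{s}\leq u\}$, and it does not charge $\{p_{s}<u/2\}$. Since $b\geq\lambda$, we have for $u/2\leq t\leq u$,
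\[
\nu(p_{s}\leq t)=\lambda u-\int_{t}^{u}b\leq\lambda t .
\]
It remains to show that the density of $p_{s}$ at any point $x=u(1+y)>u$ is at most $\lambda$. Put $q=(1+y)^{-5}$. There are three contributions.

The measure $A_{s}$ contributes $g(x)\leq\lambda q$. By Lemma \ref{le1}, the measures $A_{i}$ with $i\neq s$ contribute at most
\[
\tfrac{7}{3}(k-1)\lambda\int_{u}^{x}(u/t)^{5}\,dt\leq\tfrac{7}{12}\,\alpha\lambda\{1-(1+y)^{-4}\}\leq\tfrac{7}{72}\,\lambda(1-q).
\]
For $B_{i}$ with $i\neq s$, condition (\ref{gap}) allows only the slices with $t>2u-x$. By Lemma \ref{le1} and (\ref{cap}), such a slice contributes at most
\[
b(t)f(t,x)/\tilde g(t)\leq\tfrac{7}{3}\cdot\tfrac{18}{11}\,b(t)=\tfrac{42}{11}\,b(t).
\]
Hence these measures together contribute at most
\[
\tfrac{42}{11}(k-1)\lambda u\int_{0}^{\min(y,1/2)}(1+4y')\,dy'\leq\tfrac{7}{11}\,\lambda\min(2y,1).
\]
The function $1-q$ is increasing and concave in $y$. It vanishes at zero and equals $211/243>5/6$ at $y=1/2$. So $\min(2y,1)\leq\frac{6}{5}(1-q)$, and the total density is at most
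\[
\lambda q+\Big(\tfrac{7}{72}+\tfrac{42}{55}\Big)\lambda(1-q)\leq\lambda .
\]
This proves the lemma. \qed\vspace{2mm}

By (\ref{mass}), $\sum_{i\in I}|B_{i}|=k\lambda u=\alpha\lambda$. Lemma \ref{le2} and (\ref{dual}) therefore give, for every nonempty $I$,
\begin{equation}\label{key}
\sum_{i\in I}\int G_{I,i}\Big[\varphi_{I}1\{p_{i}>\alpha/|I|\}-r_{I,i}(1-\varphi_{I})\Big]dp\leq0 .
\end{equation}

{\em Step 3. Summation.} Fix $j$ and $p$. Let $i=i(j)$, $I=I_{i}$ and $\rho_{j}(p)=r_{I,i}(p)$. Then $j\in I$, so $\varphi_{j}\leq\varphi_{I}$. If $p_{i}>\alpha/|I|$, then $h_{j}=0$ by (\ref{adj}), $\rho_{j}=0$, and $\varphi_{j}-h_{j}\leq\varphi_{I}$. Otherwise $h_{j}=1$, and
\[
\varphi_{j}-h_{j}\leq-\rho_{j}(1-\varphi_{I})-(1-\rho_{j})(1-\varphi_{j}).
\]
Multiply by $\ell(p_{j})$, integrate, and sum over $j$. The terms that contain $\varphi_{I}$ add up to the sum over $I$ of the left side of (\ref{key}). Hence
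\[
\Delta_{\ell}\leq-\sum_{j=1}^{m}\int h_{j}(1-\rho_{j})(1-\varphi_{j})\,\ell(p_{j})\,dp\leq0 .
\]
Suppose that $\Delta_{\ell}=0$. Since $\rho_{j}<1$ and $\ell>0$, we get $\varphi_{j}\geq h_{j}$ almost everywhere. The definition of $\Delta_{\ell}$ then forces $\varphi_{j}=h_{j}$ almost everywhere. Theorem \ref{th3} is proved.

For Corollary \ref{co1}, Section 4 shows that (C3) holds for the density $\ell$ of a signal of size $\tau\geq\theta^{*}$. The first criterion is $\Pi_{\ell}(\varphi)$. The second is at most $\Pi_{\ell}(\varphi)$. For Holm's procedure the two are equal, because the procedure is symmetric and $h_{j}$ is nonincreasing in every p-value. Both claims follow from Theorem \ref{th3}. \qed

\subsection{Proof of Proposition \ref{pr1}}

Let $u=\alpha/m$, $\bar\ell=\min(\ell,\ell(u))$ and $c=\int_{0}^{1}\bar\ell\leq1$. The measure with density $\sum_{j}\bar\ell(p_{j})$ has marginal densities at most $\ell(u)+(m-1)c$. By (\ref{dual}) with $I=[m]$,
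\[
m\Pi_{\ell}(\varphi)\leq m\int_{0}^{1}(\ell-\bar\ell)+\alpha\{\ell(u)+(m-1)c\}=m\int_{0}^{u}\ell+\alpha(m-1)c .
\]
Finally, $\int_{0}^{u}\ell\leq\Pi_{\ell}(h)$. \qed

\subsection{Proof of Theorem \ref{th4}}

Let $u=\alpha/m$. For $0<\eta\leq u$, to be chosen below, define
\[
\gamma(t)=\min\Big\{1,\max\Big(0,\ \frac12-\frac{t-u}{\eta}\Big)\Big\}\quad\mbox{and}\quad
\psi=1\Big\{\sum_{i=1}^{m}\gamma(p_{i})\geq1\Big\}.
\]
The function $\gamma$ is nonincreasing and has integral $u$. By Markov's inequality, $\ep\psi\leq\alpha$ whenever all p-values are valid. Tests of this additive form are studied by Vovk, Wang and Wang (2022).

Let the new procedure reject $H_{j}$ if $\psi=1$ and $\min_{i\in I}p_{i}\leq\alpha/|I|$ for every proper subset $I$ of $[m]$ that contains $j$. A false rejection implies that a level-$\alpha$ test rejects the set of true hypotheses, so the procedure is valid. On $\{\psi=1\}$, it makes all of Holm's rejections.

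Let $J$ be the set of the $s$ signals, and put $z(t)=\Phi^{-1}(1-t)$. The density of $p$ is
\[
L_{\tau}\exp\Big[\tau\sum_{j\in J}\{z(p_{j})-z(u)\}\Big],\quad\mbox{where}\quad L_{\tau}=\exp\{s\tau z(u)-s\tau^{2}/2\}.
\]
Suppose that $\psi=0$, and put $x_{j}=\min\{(p_{j}-u)/\eta,\,1/2\}$. Then $|x_{j}|\leq1/2$ and $\gamma(p_{j})=1/2-x_{j}$. Hence $\sum_{j\in J}x_{j}>s/2-1\geq1/2$. Since $z$ is decreasing and $z'(u)<0$,
\[
\sum_{j\in J}\{z(p_{j})-z(u)\}\leq\sum_{j\in J}\{z(u+\eta x_{j})-z(u)\}\leq\tfrac12\,\eta z'(u)+O(\eta^{2}),
\]
uniformly on $\{\psi=0\}$. Fix $\eta$ so small that the right side is at most some $-c<0$. The expected number of true rejections lost is then at most $sL_{\tau}e^{-c\tau}$.

Choose $0<\delta\leq\eta/6$ such that $u+\delta\leq\alpha/(m-1)$ and $z(u+\delta)\geq z(u)-c/(2s)$. Consider the event that $u<p_{j}<u+\delta$ for all $j\in J$ and $p_{i}>u$ for all $i\notin J$. On this event, Holm's procedure rejects nothing. The new procedure rejects all of $J$, because $\sum_{j\in J}\gamma(p_{j})\geq s/3\geq1$ and $p_{j}\leq\alpha/(m-1)$ for $j\in J$. The expected number of true rejections gained is thus at least
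\[
s\,\delta^{s}(1-u)^{m-s}L_{\tau}e^{-c\tau/2},
\]
which exceeds the loss for all large $\tau$. \qed

\begin{thebibliography}{99}

\bibitem{B55} Birnbaum, A. (1955). Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. {\em Ann. Math. Statist.}, 26, 21--36.

\bibitem{BGH} Bourgon, R., Gentleman, R. and Huber, W. (2010). Independent filtering increases detection power for high-throughput experiments. {\em Proc. Natl. Acad. Sci. USA}, 107, 9546--9551.

\bibitem{GHS} Goeman, J. J., Hemerik, J. and Solari, A. (2021). Only closed testing procedures are admissible for controlling false discovery proportions. {\em Ann. Statist.}, 49, 1218--1238.

\bibitem{G11} Gordon, A. Y. (2011). A new optimality property of the Holm step-down procedure. {\em Stat. Methodol.}, 8, 129--135.

\bibitem{GS08} Gordon, A. Y. and Salzman, P. (2008). Optimality of the Holm procedure among general step-down multiple testing procedures. {\em Statist. Probab. Lett.}, 78, 1878--1884.

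\bibitem{H26} Hemerik, J. (2026). Multiple testing. arXiv:2606.26781.

\bibitem{H79} Holm, S. (1979). A simple sequentially rejective multiple test procedure. {\em Scand. J. Statist.}, 6, 65--70.

\bibitem{LR} Lehmann, E. L. and Romano, J. P. (2005). Generalizations of the familywise error rate. {\em Ann. Statist.}, 33, 1138--1154.

\bibitem{LRS} Lehmann, E. L., Romano, J. P. and Shaffer, J. P. (2005). On optimality of stepdown and stepup multiple test procedures. {\em Ann. Statist.}, 33, 1084--1108.

\bibitem{L14} Liu, W. (2014). Incorporation of sparsity information in large-scale multiple two-sample $t$ tests. arXiv:1410.4282.

\bibitem{RHPA} Rosset, S., Heller, R., Painsky, A. and Aharoni, E. (2022). Optimal and maximin procedures for multiple testing problems. {\em J. R. Stat. Soc. Ser. B}, 84, 1105--1128.

\bibitem{S67} \v{S}id\'{a}k, Z. (1967). Rectangular confidence regions for the means of multivariate normal distributions. {\em J. Amer. Statist. Assoc.}, 62, 626--633.

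\bibitem{S56} Stein, C. (1956). The admissibility of Hotelling's $T^{2}$-test. {\em Ann. Math. Statist.}, 27, 616--623.

\bibitem{VWW} Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. {\em Ann. Statist.}, 50, 351--375.

\end{thebibliography}

\end{document}
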